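# Lévy processes: Ruin Time

Claude

*Autonomous unpublished manuscript*

# Limit Laws and their Domains of Attraction

**Abstract.** Let $X$ be a non-lattice Lévy process drifting to $-\infty$, and let $T_x$ be its passage time above $x$. Under one first moment assumption, we find every nondegenerate limit of $(T_x-a(x))/b(x)$, conditionally on $\{T_x<\infty\}$, together with its exact domain of attraction. The functions $a$ and $b$ are arbitrary, and no regularity of the Lévy measure $\nu$ is assumed. A limit exists in exactly three situations: Cramér's condition holds and the Esscher transform is attracted to a stable law; Cramér's condition fails and $\nu$ is convolution equivalent at the critical exponent; or the integrated tail of $\nu$ is subexponential and lies in a maximum domain of attraction. In particular, without Cramér's condition, a limit law for the ruin time forces ruin to be caused by a single large jump.

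**Keywords:** Lévy processes, ruin time, domain of attraction, Cramér's condition, subexponential and convolution equivalent distributions.

**AMS Subject classification:** 60F05, 60G51, 60G70, 60K05, 91G05.

## 1 Introduction

**1.1** Throughout, $X$ is a real Lévy process with $X_0=0$, Lévy measure $\nu$ and Laplace exponent $\psi(q)=\log E e^{qX_1}\in(-\infty,\infty]$. We suppose that $X_t\to-\infty$, that $-X$ is not a subordinator, and that $X$ does not live on a lattice $h\mathbb Z$. Put
$$T_x=\inf\{t\ge0:\ X_t>x\},\qquad \bar X_t=\sup_{s\le t}X_s,\qquad M=\bar X_\infty,$$
$$F(\theta,x)=E[e^{-\theta T_x};\,T_x<\infty],\qquad F(x)=F(0,x)=P(M>x),$$
and $P^{(x)}=P(\,\cdot\mid T_x<\infty)$. We say that *the ruin time has a limit law* if there are functions $a$ and $b>0$, and a nondegenerate real variable $Z$, such that
$$\frac{T_x-a(x)}{b(x)}\Rightarrow Z\quad\text{under }P^{(x)},\text{ as }x\to\infty. \tag{L}$$

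Three families of sufficient conditions are known.

- Under Cramér's condition, a Gaussian limit goes back to Segerdahl [20]; see also [1]. Roynette, Vallois and Volpi [17] obtained it, jointly with the overshoot $K_x=X_{T_x}-x$ and the undershoot $L_x=x-X_{T_x-}$, for Lévy processes with a Brownian part and suitable exponential moments.
- For subexponential jumps, Asmussen and Klüppelberg [2] found Pareto and exponential limits. Doney, Klüppelberg and Maller [8] extended these to Lévy processes.
- In the convolution equivalent model of [15], Griffin and Maller [13] proved that $T_x$ converges without normalization.

These families leave out many Lévy measures. We ask whether some other process, or some other normalization, produces a limit law.

**1.2** Let
$$\gamma=\sup\{q\ge0:\ \psi(q)\le0\}.$$
Then $0\le\gamma<\infty$ and $\psi(\gamma)\le0$. Our only further assumption is:
$$\text{if }\psi(\gamma)=0,\text{ then }E\big[|X_1|e^{\gamma X_1}\big]<\infty. \tag{A}$$
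When $\gamma=0$, it says that $X_1$ has a mean. When $\gamma$ is a Cramér root, it is the usual condition for Cramér's estimate to be nontrivial.

Write $\bar\nu(x)=\nu((x,\infty))$ and $\bar\nu_I(x)=\int_x^\infty\bar\nu(y)dy$. A law $\eta$ on $[0,\infty)$ belongs to $\mathcal S(\gamma)$ if, as $x\to\infty$,
$$\frac{\bar\eta(x+y)}{\bar\eta(x)}\to e^{-\gamma y}\quad(y\in\mathbb R),\qquad \frac{\overline{\eta*\eta}(x)}{\bar\eta(x)}\to2\int e^{\gamma y}\eta(dy)<\infty .$$
We use the same notation for functions asymptotically proportional to such a tail. The class $\mathcal S(0)$ is the subexponential class. Finally, let $\bar G_\xi(y)=(1+\xi y)_+^{-1/\xi}$ for $y\ge0$, with $\bar G_0(y)=e^{-y}$.

Theorems 2.1, 3.1 and 4.1 together give the following classification.

**Main Theorem.** *Assume (A). The ruin time has a limit law if and only if one of the following holds.*

1. *$\gamma>0$, $\psi(\gamma)=0$, and $e^{\gamma y}P(X_1\in dy)$ lies in the domain of attraction of a stable law. Then $-Z$ is stable, of index in $[1,2]$, with no negative jumps.*
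2. *$\psi(\gamma)<0$ and $\bar\nu\in\mathcal S(\gamma)$. Then $T_x$ itself converges, to the law (3.2).*
3. *$\gamma=0$, $\bar\nu_I\in\mathcal S(0)$, and for some $\xi\ge0$ and some positive function $b$,*
$$\bar\nu_I(x+yb(x))/\bar\nu_I(x)\to\bar G_\xi(y),\qquad y\ge0. \tag{1.1}$$
*Then, up to an affine map, $Z$ has tail $\bar G_\xi$.*

In particular, under (A), the ruin time is asymptotically Gaussian if and only if $\gamma>0$, $\psi(\gamma)=0$ and $1+\int_1^xy^2e^{\gamma y}\nu(dy)$ is slowly varying. This is the exact range of validity of the central limit theorem of [17] for processes drifting to $-\infty$.

Assumption (A) cannot simply be removed: other limit laws occur when it fails [8, 11]. We do not classify those two infinite mean cases.

**1.3** The new part of the theorem is the necessity in cases 2 and 3. Sufficiency is essentially contained in the papers quoted above, and case 1 rests on classical renewal arguments [14].

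The closest earlier converses start from more information. Korshunov [16] assumes an asymptotic relation between the ruin probability and the tail of the steps of a random walk. The necessary conditions of [8] concern the overshoot, and the ladder height measure is assumed subexponential from the outset. By contrast, (L) does not mention $\nu$, and subexponentiality is a conclusion. It is not a consequence of membership in a maximum domain of attraction; see [8, Section 2].

**1.4** Here is the idea of the proofs without Cramér's condition. An average over the level $x$ shows that a single large jump dominates along *some* levels. The weights used for this come from Rudin [18], Foss and Korshunov [9], and [6]. The difficulty is to reach *all* levels.

In Section 3 we derive a linear equation for the local limits of $F$. A fixed point argument reduces it to exponential solutions, and these leave only one possible normalization. In Section 4 we show that the waiting times of the large jumps, together with the overshoot, are asymptotically uniform on a simplex. Combined with (L), this excludes a second large jump. An induction then carries the conclusion from one level to the next.

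**1.5** We use freely the standard facts on Lévy processes in [4, 19]. The letters $C,c$ denote positive constants, and $\zeta=\sup\{t:X_t\ge0\}<\infty$. The Markov property gives
$$F(x+y)\ge F(x)F(y)\quad(x\in\mathbb R,\ y\ge0), \tag{1.2}$$
$$\liminf_{x\to\infty}P^{(x)}(T_x>t)\ge P(X_t\ge0). \tag{1.3}$$

**Lemma 1.1.** *Let $(\mu_x)$ be a measurable family of laws on $[0,\infty)$, and let $\varpi_n$ be probability measures such that the mixtures $\int\mu_x\,\varpi_n(dx)$ are tight. For each $\delta>0$ there is a set $S$ such that $(\mu_x)_{x\in S}$ is tight and $\varpi_n(S)\ge1-\delta$ for all $n$.*

**Proof.** Choose $k_j$ so that each mixture gives mass at most $\delta4^{-j}$ to $(k_j,\infty)$. Take $S=\{x:\mu_x((k_j,\infty))\le2^{-j}\text{ for all }j\ge1\}$ and apply Markov's inequality. ∎

## 2 Limit laws under Cramér's condition

In this section $\gamma>0$ and $\psi(\gamma)=0$. Let $Q$ be the Esscher transform, with density $e^{\gamma X_t}$ on $\mathcal F_t$. By (A) and convexity, $\mu=E_QX_1\in(0,\infty)$.

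**Theorem 2.1.** *Property (L) holds if and only if, under $Q$, $X_1$ lies in the domain of attraction of a stable variable $S$. In that case $Z$ is of the type of $-S$.*

**Remark 2.2.**

1. Under $Q$ the mean is finite and the left tail is exponentially small. Hence $S$ has index $\alpha\in[1,2]$ and no negative jumps. For $\alpha<2$, the condition says that $\int_x^\infty e^{\gamma y}\nu(dy)$ varies regularly with index $-\alpha$. For $\alpha=2$, it is the condition stated in 1.2.
2. The pair $(K_x,L_x)$ converges in law under $P^{(x)}$ [12]. Inserting a bounded continuous function of this pair in Step 1 below shows that it is asymptotically independent of $T_x$. So the whole triplet converges.

**Proof of Theorem 2.1**

**Step 1: Removing the conditioning.** For $A\in\mathcal F_{T_x}$,
$$P^{(x)}(A)=E_Q[e^{-\gamma K_x};A]/k(x),\qquad k(x)=E_Qe^{-\gamma K_x}=e^{\gamma x}F(x).$$
Cramér's estimate [5] states that $k(x)$ has a positive limit. The $Q$-potential of unit intervals is bounded, so the compensation formula gives $Q(K_x>h)\le C\int_h^\infty ze^{\gamma z}\nu(dz)$ for $h\ge1$. Thus $(K_x)$ is tight under $Q$.

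The concentration function of $X_t$ tends to $0$ as $t\to\infty$. Therefore $\sup_tQ(|X_t-x|\le h)\to0$ for every $h$. Moreover $\bar X_t-X_t$ is tight under $Q$, being stochastically smaller than $-\inf X$. Consequently, for each $s\ge0$,
$$\sup_t|Q(T_x\le t+s)-Q(X_t>x)|\to0. \tag{2.1}$$

We now use the classical argument for the asymptotic independence of time and overshoot. For fixed $h$, the difference $T_x-T_{x-h}$ is tight. By (2.1), uniformly in $t$,
$$E_Q[e^{-\gamma K_x};T_x\le t]=E_Q[k(h-K_{x-h});\,T_{x-h}\le t]+o(1).$$
Letting $x\to\infty$ and then $h\to\infty$ gives
$$\sup_t|P^{(x)}(T_x\le t)-Q(X_t>x)|\to0. \tag{2.2}$$

**Step 2: Inversion.** By (2.1), (2.2) and the law of large numbers, (L) requires $a(x)\sim x/\mu$, $b(x)=o(x)$ and $b(x)\to\infty$. For such functions, $(X_{a+bs}-X_a)/b\to\mu s$ in $Q$-probability. So (L) is equivalent to
$$\frac{x-X_{a(x)}}{\mu b(x)}\Rightarrow Z\quad\text{under }Q. \tag{2.3}$$
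If $(X_t-c)/d$ converges in law and $t'/t\to1$, then $(X_{t'}-ct'/t)/d$ has the same limit: its characteristic function is the former one raised to the power $t'/t$.

Taking $x=\mu n$ in (2.3) therefore shows that $X_n$, suitably normalized, converges to $-Z$. Conversely, if $(X_n-c_n)/d_n\Rightarrow S$, then (2.3) holds with $Z=-S$, $n=\lfloor x/\mu\rfloor$, $a(x)=nx/c_n$ and $b(x)=d_n/\mu$. ∎

## 3 Limit laws in the intermediate case

In this section $\rho=-\psi(\gamma)>0$. Then $\gamma>0$, and $\int_1^\infty e^{qy}\nu(dy)=\infty$ for all $q>\gamma$.

Let $M_\theta$ be the supremum of $X$ up to an independent exponential time of rate $\theta$, with $M_0=M$. Thus $F(\theta,x)=P(M_\theta>x)$. For $0\le q\le\gamma$ and real $\theta$, set
$$m_q(\theta)=1+q\int_0^\infty e^{qx}F(\theta,x)dx,\qquad m=m_\gamma .$$
For $\theta\ge0$ this is $Ee^{qM_\theta}$, and $m(0)\le\sum_{n\ge0}e^{-\rho n}Ee^{\gamma\bar X_1}<\infty$. The function $m_q$ is the Laplace transform of a positive measure whose tail is $E[e^{qM}-e^{q\bar X_t}]\le m_q(0)e^{t\psi(q)}$. So it is finite for $\theta>\psi(q)$, and it is strictly decreasing if $q>0$. Since $Ee^{qM}=\infty$ for $q>\gamma$, (1.2) and Fekete's lemma give
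$$F(x)=e^{-\gamma x+o(x)}. \tag{3.1}$$
Let $\varrho$ be the law defined by
$$\int e^{-\theta t}\varrho(dt)=\frac{\rho}{\rho+\theta}\,\frac{m(\theta)}{m(0)}. \tag{3.2}$$

**Theorem 3.1.** *Property (L) holds if and only if $\bar\nu\in\mathcal S(\gamma)$. In that case $T_x\Rightarrow\varrho$ under $P^{(x)}$, and $F(x)\sim m(0)\bar\nu(x)/\rho$.*

**Proof of Theorem 3.1**

If $\bar\nu\in\mathcal S(\gamma)$ and $\psi(\gamma)<0$, then $T_x\Rightarrow\varrho$ by [13, Theorem 3.2]. From now on we assume (L).

Write $X=Y+J$, where $J$ is the sum of the jumps larger than $1$. Put $\lambda=\bar\nu(1)$ and $\hat\nu=\int_{(1,\infty)} e^{\gamma z}\nu(dz)$. The exponent $\psi_Y$ of $Y$ is finite on $[0,\infty)$, and $\psi_Y(\gamma)=-\rho-\hat\nu+\lambda<0$. Fix $\gamma'>\gamma$ with $\psi_Y(\gamma')<0$. For $\bar Y=\sup_tY_t$, (3.1) yields
$$P(\bar Y>x)\le e^{-\gamma'x}=o(F(x)),\qquad E[1/F(\bar Y)]<\infty. \tag{3.3}$$

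**Step 1: Averaging over the level.** We construct probability measures $\varpi_n$, escaping to $+\infty$, such that
$$\int P^{(x)}(T_x\in\cdot)\,\varpi_n(dx)\Rightarrow\varrho. \tag{3.4}$$

Fix $0<\delta<\rho$. For $\varepsilon>0$, let $W(x)=e^{\gamma x+\varepsilon(x^+\wedge\kappa)}$ and $w(x)=W(x)-e^{\gamma x}$, where $\kappa$ is chosen so that $\int_{(1,\infty)} w\,d\nu=\delta$. The function $W$ is submultiplicative and $w$ is nondecreasing. As $\varepsilon\to0$, $w\to0$ locally uniformly, and $\int_A^\infty w(y+z)\nu(dz)\to\delta e^{\gamma y}$ for all $y$ and all $A\ge1$.

Let $\sigma_A$ be the time of the first jump larger than $A$, and let $M_\theta'$ be an independent copy of $M_\theta$. Then
$$Ew(M_\theta)\ge\int_0^\infty e^{-\theta t}E\Big[\int_{z>A} w(X_t+z+M'_\theta)\nu(dz);\ \sigma_A>t\Big]dt .$$
Fatou's lemma, followed by $A\to\infty$, gives
$$\liminf_{\varepsilon\to0}Ew(M_\theta)\ge\frac{\delta\,m(\theta)}{\rho+\theta}.$$

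By the Wiener–Hopf factorization, $M_\theta$ is distributed as the sum of the points of a Poisson measure on $(0,\infty)$ with intensity $\Pi_\theta(dz)=\int_0^\infty e^{-\theta t}P(X_t\in dz)\,dt/t$. Submultiplicativity gives
$$EW(M_\theta)\le m(\theta)\exp\int w\,d\Pi_\theta,$$
$$Ew(X_t)\le e^{-\rho t}(e^{\delta t}-1)+e^{(\delta-\rho-\psi_Y(\gamma))t}Ew(Y_t).$$
Uniformly for small $\varepsilon$, the last term is $O(\sqrt t)$ near $0$ and exponentially small at infinity. Its integral against $dt/t$ therefore tends to $0$. Frullani's formula now gives
$$\limsup_{\varepsilon\to0}Ew(M_\theta)\le\frac{\delta\,m(\theta)}{\rho+\theta-\delta}.$$

Since $Ew(M_\theta)=\int F(\theta,x)dw(x)$, we obtain (3.4) by taking $\varpi_n$ proportional to $F\,dw$, with $\delta\to0$ and $\varepsilon\to0$ fast enough.

**Step 2: Reduction to a scale parameter.** The function $h(x,t)=e^{\lambda t}P(J_t>x)$ is a power series in $t$ with nonnegative coefficients. It has no constant term when $x\ge0$. The variable $X_{2t}-J_t$ is independent of $J_t$ and unbounded above. Hence
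$$h(x-y,t)\le C(t,y)P(T_x\le2t),\qquad P(T_x<t)\le Eh(x-\bar Y,t).$$
By (1.2), $h(x-\bar Y,t)\le C(t)F(x)/F(\bar Y)$. Together with (3.3), this has two consequences.

- Since $h(x,t)\le th(x,1)$ for $t\le1$ and $x\ge0$, we have $\limsup_xP^{(x)}(T_x<t)\le Ct$.
- If $P^{(x_n)}(T_{x_n}\le2\varepsilon)\to0$ for some $\varepsilon>0$, then $T_{x_n}\to\infty$ in probability. This follows from $h(x,t)^2\le h(x,\varepsilon)h(x,t^2/\varepsilon)$ and dominated convergence.

So every proper subsequential limit law of $T_x$ has $0$ in its support and no atom there. Such limits exist, by (3.4) and Lemma 1.1. By convergence of types we may translate $Z$ so that they are all laws of variables $bZ$. Then $Z>0$ a.s., and the first property above gives $b\ge b_{\min}>0$. Along any sequence with $|a(x_n)|+b(x_n)\to\infty$, (L) and $T_x\ge0$ imply $T_{x_n}\to\infty$ in probability.

Put $g(\theta)=Ee^{-\theta Z}$, and define $\beta(x)$ by $g(\beta(x))=F(1,x)/F(x)$. We have proved that
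$$F(\theta,x)/F(x)-g(\theta\beta(x))\to0\quad(\theta\ge0),\qquad b_{\min}\le\liminf\beta<\infty. \tag{3.5}$$

Let $r=\sup\{\theta:g(-\theta)<\infty\}$. By (3.4), $P(b_{\min}Z>t)\le\varrho([t,\infty))$, so $r>0$. By (1.3) and the Cramér–Chernoff theorem, every finite limit point $b$ of $\beta$ satisfies $r/b\le-\min_{[0,\gamma]}\psi$.

**Lemma 3.2.** *If $x_n\to\infty$, $\beta(x_n)\to b<\infty$ and $(y_n)$ is bounded, then $\beta(x_n+y_n)\to b$.*

**Proof.** Consider levels $x\le x'$ tending to infinity at bounded distance, along which $\beta$ tends to $b$ and $b'$ respectively. By (1.2), $F(x)$ and $F(x')$ are comparable. The inequalities $P(T_{x'}\le t)\le P(T_x\le t)\le CP(T_{x'}\le t+1)$ show that $b$ and $b'$ are finite together.

With $\zeta'$ an independent copy of $\zeta$, the strong Markov property gives
$$F(x'-x)P(t<T_x<\infty)\le P(t<T_{x'}<\infty)\le P(t<T_x+\zeta'<\infty).$$
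The supermartingale inequality gives $P(\zeta>t)\le\exp(t\min_{[0,\gamma]}\psi)$. Thus $bZ$ and $b'Z$ have the same critical exponential moment, that is, $r/b=r/b'$. ∎

**Step 3: An equation for the local limits of $F$.** For positive measures $w_n$, write $\langle f\rangle_n(y)=\int f(x+y)w_n(dx)$. Given a compact interval $B\subset(0,\infty)$, consider sequences $(w_n)$ carried by sets on which $x\to\infty$ and $\operatorname{dist}(\beta(x),B)\to0$ uniformly. Let $\mathcal C(B)$ be the set of limits of $\langle F\rangle_n$ in $L^1_{\rm loc}(\mathbb R)$ along such sequences.

This is a closed convex cone. It is translation invariant by Lemma 3.2. Its elements, taken right-continuous, satisfy
$$F(z)\phi(y)\le\phi(y+z)\le\phi(y),\qquad z\ge0. \tag{3.6}$$
Hence its base $\{\int_0^1\phi=1\}$ is compact. The cone $\mathcal C(\{b\})$ is nonzero exactly when $b$ is a limit point of $\beta$, and it equals $\bigcap_\eta\mathcal C([b-\eta,b+\eta])$.

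We write $f*M_\theta(y)=Ef(y-M_\theta)$, $\nu_1*f(y)=\int_{z>1}f(y-z)\nu(dz)$, and
$$R_\theta f(y)=\int_0^\infty e^{-(\theta+\lambda)t}Ef(y-Y_t)\,dt .$$
Up to null sets, $R_\theta$ is injective on differences of monotone functions that are $O(1+e^{-\gamma'y})$. Indeed, by the resolvent equation $R_\theta f=0$ implies $R_{\theta'}f=0$ for all $\theta'\ge0$, and $\theta'R_{\theta'}f\to f$ a.e. as $\theta'\to\infty$.

**Lemma 3.3.** *The limit $g_0=\lim_{\theta\to\infty}\theta g(\theta)$ exists and is finite. Let $0\ne\phi\in\mathcal C(\{b\})$, with weights $w_n$. Then $\langle\nu_1*F\rangle_n\to s$ a.e., where $\phi=R_0s$. For a.e. $y$ there is a finite positive measure $\Lambda_y$ on $(0,\infty)$ such that, for all $\theta\ge0$,*
$$g(b\theta)\,(s-\nu_1*\phi+\theta\phi)(y)=\frac{g_0}{b}\,\phi*M_\theta(y)+\int g(b'\theta)\Lambda_y(db'). \tag{3.7}$$
*If $B$ is a neighbourhood of a point of $\operatorname{supp}\Lambda_y$, then $\mathcal C(B)$ contains a nonzero function bounded by a multiple of $\phi$.*

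**Proof.** Put $S_\theta=\nu_1*F(\theta,\cdot)$, and let $\sigma$ be the first jump time of $J$. The Markov property at $\sigma$ gives
$$|F(\theta,x)-R_\theta S_\theta(x)|\le P(\bar Y>x),\qquad F(x)\ge\lambda^{-1}P(Y_\sigma\ge-1)S_0(x+1).$$
Thus $S_\theta\le CF$, and $\bar\nu\le CF$ on $[1,\infty)$. By (1.2) and (3.1), $\langle F\rangle_n(y)\le C(1+e^{-\gamma'y})$.

Along a subsequence, $\langle\bar\nu\rangle_n\to\pi$ and $\langle S_\theta\rangle_n\to s_\theta$ a.e., for all rational $\theta\ge0$. By (3.3), (3.5), Lemma 3.2 and dominated convergence, $g(b\theta)\phi=R_\theta s_\theta$. In particular $s=s_0$ satisfies $\phi=R_0s=R_\theta(s+\theta\phi)$. Injectivity shows that $s$ does not depend on the subsequence, and that
$$s_\theta=g(b\theta)(s+\theta\phi).$$

Now split $\langle S_\theta\rangle_n(y)=\iint_{z>1} F(\theta,u)\nu(dz)w_n(dx)$, where $u=x+y-z$, into three parts. Let $A_n\to\infty$ slowly enough. For a.e. $y$:

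- The part $z\le A_n$ tends to $g(b\theta)\,\nu_1*\phi(y)$.
- The part $u<A_n$ equals $E\langle\bar\nu\rangle_n(y-M_\theta\wedge A_n)$, and tends to $\pi*M_\theta(y)$.
- The remainder has the form $\int F(\theta,u)w_n'(du)$, with $w_n'$ carried by $[A_n,\infty)$. Let $\Lambda_y$ be a vague limit point of the image of $F\,dw_n'$ under $\beta$. By (3.5), the remainder tends to $\int g(b'\theta)\Lambda_y(db')$ when $\theta>0$.

By continuity in $\theta$, this proves (3.7) with $\pi$ in place of $g_0\phi/b$. Letting $\theta\to\infty$ shows that $g_0$ exists and that $\pi=g_0\phi/b$. For the last assertion, restrict $w'_n$ to $\{\beta\in B\}$ and use $\int F(u+\cdot)w_n'(du)\le C\langle F\rangle_n(y+\cdot)$. ∎

**Step 4: The scale parameter converges.** For $0\le q\le\gamma$, let $\mathcal E_q$ be the set of those $b$ for which $\mathcal C(\{b\})$ contains the function $e^{-qy}$. It is a closed subset of $[b_{\min},\infty)$.

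*Every finite limit point $b$ of $\beta$ lies in some $\mathcal E_q$.* Apply the Schauder–Tychonoff theorem to the normalized translation by $2^{-k}$ on the base of $\mathcal C(\{b\})$. It gives $\phi_k$ with $\phi_k(y+2^{-k})=e^{-q_k2^{-k}}\phi_k(y)$. By (3.1) and (3.6), $q_k\in[0,\gamma]$. Any limit point of $(\phi_k)$ is an exponential.

Take $b\in\mathcal E_q$ and $\phi(y)=e^{-qy}$. Then $s=(\lambda-\psi_Y(q))\phi$. Fix an admissible $y$ and put $\Lambda=e^{qy}\Lambda_y$. Equation (3.7) becomes
$$(\theta-\psi(q))\,g(b\theta)=\frac{g_0}{b}m_q(\theta)+\int g(b'\theta)\Lambda(db'). \tag{3.8}$$
The right side is the Laplace transform of a positive measure, and such a transform is singular at its abscissa of convergence. So (3.8) remains true for $\theta>-r/b$. In particular $\Lambda$ is carried by $(0,b]$.

*The measure $\Lambda$ is also carried by $\mathcal E_q$.* Indeed, suppose $0\ne\phi'\in\mathcal C(B)$ and $\phi'(y)\le Ce^{-qy}$. Then $\phi_\varepsilon=\int\phi'(\cdot+z)e^{qz-\varepsilon|z|}dz$ belongs to $\mathcal C(B)$, and $\log(e^{qy}\phi_\varepsilon(y))$ is $\varepsilon$-Lipschitz. Normalizing and letting $\varepsilon\to0$ shows that $e^{-qy}$ belongs to $\mathcal C(B)$. The claim follows from Lemma 3.3.

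First choose $b=b_0=\min\mathcal E_q$. Then $\Lambda$ is concentrated at $b_0$. With $|\Lambda|$ its mass and $c=-\psi(q)-|\Lambda|$,
$$(\theta+c)\,g(b_0\theta)=g_0m_q(\theta)/b_0 .$$
It follows that $g_0>0$ and $0<c\le-\psi(q)$, so $q>0$. Moreover $g(b_0\theta)$ is finite for $\theta>-c$ and tends to infinity as $\theta\downarrow-c$. Hence
$$r/b_0=c\le-\psi(q),\qquad g(-r)=\infty,\qquad g_0m_q(0)=r .$$
The last equality determines $q$. So only one set $\mathcal E_q$ is nonempty.

Now suppose $b\in\mathcal E_q$ and $b>b_0$. Divide (3.8) by $g(b\theta)$ and let $\theta\downarrow-r/b$. Since $-r/b>\psi(q)$, $m_q(\theta)$ stays bounded, and we get $\Lambda(\{b\})=-\psi(q)-r/b$. Taking $\theta=0$ in (3.8) gives the same value for $|\Lambda|$. So $\Lambda$ is again concentrated at $b$, and
$$(b\theta+r)g(b\theta)=g_0m_q(\theta).$$
The same identity holds for $b_0$. Thus $m_q(\theta/b)=m_q(\theta/b_0)$ for $\theta>0$, which contradicts strict monotonicity.

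Therefore $\beta$ has exactly one finite limit point $b$. By Lemma 3.2, for all large $x$, the inequality $\beta(x)\le b+1$ implies $\beta\le b+1$ on $[x,x+1]$. By induction $\beta$ is eventually bounded, so $\beta\to b$. Rescale $Z$ so that $b=1$. Then $T_x\Rightarrow Z$. By (3.4), $Z$ has law $\varrho$, and $g_0=\rho/m(0)$.

**Step 5: The local limits of $F$ are exponential.** Let $\phi$ be any limit of $F(x_n+\cdot)/F(x_n)$ with $x_n\to\infty$, and put $d=\phi*M/m(0)-\phi$. Now $\Lambda_y$ is concentrated at $1$, so (3.7) and (3.2) give
$$s\ge\nu_1*\phi+\rho(\phi+d)\ \text{ a.e.},\qquad \phi*M_\theta=m(\theta)\Big(\phi+\frac{\rho\,d}{\rho+\theta}\Big). \tag{3.9}$$
For $\theta\ge0$, $\phi*M_\theta(y)$ equals
$$\Phi_\theta(y)=\phi(\infty)+\int F(\theta,y-z)\,(-d\phi)(z),$$
where $-d\phi$ is the Stieltjes measure of $-\phi$. As a function of $\theta$, this is the Laplace transform of a positive measure. So the identity in (3.9) holds for $\Phi_\theta$ whenever $\theta>-\rho$. Positivity as $\theta\downarrow-\rho$ gives $d\ge0$.

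Let $U_\theta f(y)=\int_0^\infty e^{-\theta t}Ef(y-X_t)dt$. Iterating $\phi\ge R_0(\nu_1*\phi+\rho\phi+\rho d)$ gives $\phi\ge U_0(\rho\phi+\rho d)$. Take $\theta=-\rho+2\varepsilon<0$. A second iteration, with $U_\theta=\sum_{k\ge0}|\theta|^kU_0^{k+1}$, gives
$$U_\theta(2\varepsilon\phi+\rho d)\le\phi\quad\text{a.e.}$$

Put $\theta'=\theta-\varepsilon$. The identity $e^{-\theta'T}-e^{-\theta T}=\varepsilon\int_0^Te^{-\theta t}e^{-\theta'(T-t)}dt$ and the Markov property yield $\Phi_{\theta'}\le\Phi_\theta+\varepsilon U_\theta\Phi_{\theta'}$. Dividing by $m(\theta')\ge m(\theta)$, we get
$$\phi+\frac{\rho d}{\varepsilon}\le\phi+\frac{\rho d}{2\varepsilon}+U_\theta(\varepsilon\phi+\rho d).$$
Hence $\rho d\le2\varepsilon\phi$ a.e. for all small $\varepsilon$, and $d=0$.

So $f(y)=e^{\gamma y}\phi(y)$ solves $f=f*\eta$, where $\eta(dz)=e^{\gamma z}P(M\in dz)/m(0)$. Since $X$ is neither monotone nor lattice, its potential measure has full support. Thus $\Pi_0$ has full support in $(0,\infty)$, and $\eta$ is non-lattice. Deny's theorem [7] states that the nonnegative locally integrable solutions of such an equation are mixtures of exponential solutions. As $\eta$ is a probability on $[0,\infty)$, the only exponential solution is constant. Hence $\phi(y)=e^{-\gamma y}$.

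Since the sequence $(x_n)$ was arbitrary, Lemma 3.3 and its proof give
$$\frac{F(x+y)}{F(x)}\to e^{-\gamma y},\qquad\frac{\bar\nu(x)}{F(x)}\to\frac{\rho}{m(0)},\qquad\frac{\nu_1*F(x)}{F(x)}\to\lambda-\psi_Y(\gamma)=\hat\nu+\rho .$$
As $x\to\infty$ and then $A\to\infty$, the ranges $z\le A$ and $z>x-A$ contribute $\hat\nu$ and $\rho$ to the last limit. Consequently
$$\lim_{A\to\infty}\limsup_{x\to\infty}\frac1{\bar\nu(x)}\int_{(A,x-A]}\bar\nu(x-z)\nu(dz)=0 .$$
Together with $\bar\nu(x+y)/\bar\nu(x)\to e^{-\gamma y}$, this says that $\bar\nu\in\mathcal S(\gamma)$. ∎

## 4 Limit laws in the heavy-tailed case

In this section $\gamma=0$. By (A), $EX_1$ is finite and negative. Hence $\int_1^\infty e^{\varepsilon y}\nu(dy)=\infty$ for every $\varepsilon>0$.

**Theorem 4.1.** *Property (L) holds if and only if $\bar\nu_I\in\mathcal S(0)$ and (1.1) holds for some $\xi\ge0$. In that case $F(x)\sim\bar\nu_I(x)/|EX_1|$, and, with $b$ as in (1.1),*
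$$P^{(x)}\big(|EX_1|\,T_x>sb(x),\ K_x>yb(x)\big)\to\bar G_\xi(s+y),\qquad s,y\ge0 .$$

**Proof of Theorem 4.1**

After a linear change of time, $EX_1=-1$. Steps 1 and 2 do not use (L).

**Step 1: Decomposition into blocks.** Let $\sigma_0=0$ and $\sigma_i=\inf\{t>\sigma_{i-1}:X_t-X_{\sigma_{i-1}}>1\}$. Let $N$ be the last index with $\sigma_N<\infty$. Then $P(N\ge k)=p^k$, where $p=F(1)\in(0,1)$.

The increments of $X$ on $[\sigma_{i-1},\sigma_i]$ form the $i$-th *block*, of duration $\tau_i$ and height $H_i\ge1$. Given $N$, the blocks are i.i.d. and independent of the increments after $\Sigma=\sigma_N$. We have
$$\Sigma=\tau_1+\dots+\tau_N,\qquad M=H_1+\dots+H_N+H_0,$$
where $H_0\in[0,1]$ is the supremum of the final piece.

The difference $\Sigma-T_x$ is tight under $P^{(x)}$. Its positive part is at most the variable $\zeta$ of the process restarted at $T_x$. Its negative part is at most the variable $\zeta$ of the final piece. That piece is independent of the event $\{H_1+\dots+H_N>x-1\}$, which contains $\{M>x\}$ and has probability at most $F(x-1)\le CF(x)$. The difference $M-x-K_x$ is also tight, being a copy of $M$.

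Put $\ell(d)=\int_0^{T_1}1_{\{X_t>-d\}}dt$. The potential of unit intervals is bounded, so $E\ell(d)^2\le Cd^2$ for $d\ge1$. Since $X_t/t\to-1$,
$$E\ell(d)\sim(1-p)d. \tag{4.1}$$

Consider a generic block, with duration $\tau$ and height $H$. On $\{H>z\}$, $z\ge1$, it ends with a jump. We write the size of this jump as $z+d$, and set $V=-X_{\tau-}\ge-1$. Then $H-z=d-V$. The compensation formula gives
$$pP(H>z)=\int E\ell(j-z)\,\nu(dj). \tag{4.2}$$
It also shows that, given $H>z$ and $d$, the path before the jump has the law
$$\Gamma_d=\frac1{E\ell(d)}\,E\int_0^{T_1}1_{\{X_t>-d\}}\,1_{\{(X_u)_{u<t}\in\,\cdot\,\}}\,dt .$$
By the law of large numbers and the $L^2$ bound, with $U$ uniform on $[0,1]$,
$$(\tau/d,\,V/d)\Rightarrow(U,U)\quad\text{under }\Gamma_d,\text{ as }d\to\infty. \tag{4.3}$$

Call a sequence $x_n\to\infty$ *tame* if $N$ is tight under $P^{(x_n)}$. Call it *simple* if $P^{(x_n)}(\max_{1\le i\le N}H_i>x_n)\to1$. Simple sequences are tame, because
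$$P(\max H_i>x,\ N>k)\le E[N;N>k]\,P(H>x),\qquad F(x)\ge pP(H>x).$$

**Step 2: The limit along a tame sequence.** Put $z_i=x-(M-H_i)$. We say that block $i$ is *needed* if $z_i\ge1$.

**Lemma 4.2.** *Let $(x_n)$ be tame and $c_n\to\infty$. Suppose that $\Sigma/c_n$ or $(M-x_n)/c_n$ is tight under $P^{(x_n)}$. Then $\big(N,\,(M-x_n,\tau_1,\dots,\tau_N)/c_n\big)$ is tight. Let $(N,t_0,t_1,\dots,t_N)$ be a limit point, and put*
$$I=\{i\ge1:t_i>0\},\qquad D=t_0+\dots+t_N .$$
*Given $N$, $I$ and $D$, the vector $(t_i)_{i\in I\cup\{0\}}$ is uniform on the simplex of sum $D$. If $I=\emptyset$, then $D=0$. On $\{D>0\}$, $I$ is the limit of the set of needed blocks. The heights of the blocks that are not needed are tight.*

**Proof.** Fix $i\le k$ and work on $\{N=k\}$. The variable $z_i$ does not depend on block $i$, and $\{M>x\}=\{H_i>z_i\}$. For any set $B$ of blocks,
$$P(N=k,\ z_i<1,\ \text{block }i\in B)\le P(\text{block}\in B)\,F(x-1). \tag{4.4}$$
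So the blocks that are not needed have tight durations and heights. Since $M>x_n\to\infty$, some block is needed with probability tending to $1$.

Suppose block $i$ is needed, and let $z_i+d_i$ be its final jump. On $\{d_i\le A\}$ we have $M-x\le A+1$. We claim that $\tau_i$ is tight on this event too. For $z\ge4$,
$$pP(\tau>t,\ H>z,\ d\le A)\le\bar\nu(z-1)\int_t^\infty P(-A<X_u\le1)du,$$
whereas $pP(H>z-3)\ge E\ell(2)\,\bar\nu(z-1)$. For $z<4$, $P(H>z-3)=1$. Thus, for all $z\ge1$,
$$P(\tau>t,\ H>z,\ d\le A)\le\varepsilon_A(t)P(H>z-3),$$
with $\varepsilon_A(t)\to0$ as $t\to\infty$. Integrating over $z_i$ gives the bound $\varepsilon_A(t)F(x-3)\le C\varepsilon_A(t)F(x)$, which proves the claim.

For large $d_i$ we use (4.3). In both cases, given $d_i$ and the rest of the path, the pair $(\tau_i,M-x_n)/c_n$ is asymptotically distributed as $(U,1-U)d_i/c_n$. Tightness of either coordinate therefore implies tightness of both, and hence of the whole vector.

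In the limit, for a needed block with $t_i+t_0>0$, the ratio $t_i/(t_i+t_0)$ is uniform given $t_i+t_0$ and the other durations. This identifies $I$, and shows that $D=0$ when $I=\emptyset$. Given $N$, $I$ and $D$, the law of $(t_i)_{i\in I}$ is carried by the open simplex and is uniform along each coordinate direction. Its distributional gradient vanishes there, so it is uniform. ∎

Write $t_+=t_1+\dots+t_N$. We record two consequences. First, for $y\ge0$ and $s>0$,
$$P(t_0>y,\ t_+\in ds)=\sum_{j\ge1}s^{j-1}h_j(y+s)\,ds,\qquad h_j(z)=jE[D^{-j};\,|I|=j,\ D>z]. \tag{4.5}$$

Second, along a simple sequence at most one block is needed, with probability tending to $1$. Then $(t_+,t_0)$ has the law of $(UD,(1-U)D)$, so
$$P(t_0>y,\ t_+>s)=P(t_+>y+s)=P(t_0>y+s). \tag{4.6}$$
Conversely, suppose $|I|=1$ a.s. for every limit point. Then $M-x_n\to\infty$ and all heights but one are tight, so the sequence is simple.

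**Step 3: Identification of $Z$.** We first find a simple sequence, by the averaging method of [6, 9, 18]. By (4.2), $H$ has no exponential moment. Given small $\delta,\varepsilon>0$, let $w(x)=e^{\varepsilon(x^+\wedge\kappa)}-1$, with $\kappa$ chosen so that $Ew(H)=\delta$. Since $1+w$ is submultiplicative,
$$\limsup_{\varepsilon\to0}Ew(M)\le E(1+\delta)^N-1=\delta EN+O(\delta^2).$$
For fixed $A,B>0$ we have $E[w(H-A);H>B]\to\delta$. Restricting to the event that exactly one height exceeds $B$, and then letting $B\to\infty$, gives
$$\liminf_{\varepsilon\to0}Ew(\max H_i-A)\ge\delta EN .$$
Write both expectations as integrals of tails against $dw$, whose mass on bounded sets tends to $0$. It follows that $\limsup_xP^{(x)}(\max H_i>x+A)=1$ for every $A$. So there is a simple sequence $(x_n^\circ)$ along which $M-x_n^\circ\to\infty$ in probability.

Assume (L) from now on, and put $c_n=|a(x_n)|+b(x_n)$. Along $(x_n^\circ)$ we have $c_n\to\infty$. Otherwise $\Sigma$ would be tight along a subsequence, and Lemma 4.2, applied with a sufficiently slowly growing scale, would contradict $M-x^\circ_n\to\infty$.

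Along any tame sequence with $c_n\to\infty$, the limit points of $\Sigma/c_n$ have the form $\alpha+\alpha'Z$, with $\alpha'\ge0$ and $|\alpha|+\alpha'=1$. By Lemma 4.2 their support starts at $0$. Hence $\alpha'>0$ and $Z$ is bounded below. Translate $Z$ so that its support starts at $0$. Then $\alpha=0$, that is, $T_{x_n}/b(x_n)\Rightarrow Z$ along every such sequence.

Let $\bar G$ be the tail of $Z$. Along $(x_n^\circ)$ we see that $Z$ has the law of $UD$, so $\bar G$ is convex on $[0,\infty)$. Take $y>0$ with $\bar G(y)>0$. By (4.6), at the levels $x_n^\circ+yb(x_n^\circ)$, the ruin time divided by $b(x_n^\circ)$ has the limiting tail $\bar G(y+\cdot)/\bar G(y)$. This law is atomless and its support starts at $0$. By convergence of types, $Z$ is atomless and
$$\bar G(y+\chi(y)s)=\bar G(y)\bar G(s)$$
for a positive continuous function $\chi$. This is the equation of Balkema and de Haan [3]. Applying it twice gives $\chi(y+\chi(y)s)=\chi(y)\chi(s)$, so $\chi=\bar G^{-\xi}$ for some real $\xi$. Differentiating at $s=0$ shows that $-\bar G'$ is proportional to $\bar G^{1+\xi}$. After rescaling, $\bar G=\bar G_\xi$. We denote the right endpoint of this law by $\omega\le\infty$.

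Along an arbitrary sequence, the limit points $\alpha+\alpha'Z$ of $T_{x_n}/c_n$ have $\alpha\ge0$. Each of them has a unique median, which is positive. We now redefine $b(x)$ as the smallest $P^{(x)}$-median of $T_x$, divided by the median of $Z$. Call a tame sequence *regular* if $b(x_n)\to\infty$. We have obtained:

- $T_x/b(x)$ is tight as $x\to\infty$;
- $T_{x_n}/b(x_n)\Rightarrow Z$ along every regular sequence;
- $(x_n^\circ)$ is regular.

Moreover,
$$\text{if }\xi\le0,\text{ then }b(x)\to\infty. \tag{4.7}$$
Otherwise $T_x$ would have a subsequential limit with an exponential moment. This contradicts (1.3), since $P(X_k\ge0)\ge\frac12P(X_1>2k)$ for large integers $k$.

Along a sequence we now write $x$, $b$, $T$ for $x_n$, $b(x_n)$, $T_{x_n}$. Lemma 4.2 is used with $c_n=b$. For regular sequences $t_+$ has the law of $Z$, so $D>0$ and $t_0>0$ a.s.

**Step 4: The remaining time does not depend on the past.**

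**Lemma 4.3.** *Let $(x_n)$ be regular, $0<s<\omega$, $t\ge s$ and $A_n\in\mathcal F_{sb}$. Then*
$$P^{(x)}(A_n,\ T>tb)=\frac{\bar G(t)}{\bar G(s)}\,P^{(x)}(A_n,\ T>sb)+o(1).$$

**Proof.** Put $u=sb$ and $R=x-X_u$, and condition on $T>u$. Given $\mathcal F_u$, the process restarted at $u$ has law $P^{(R)}$. We first show that its number of blocks $N'$ is tight.

With probability tending to $1$, $\sigma_{i-1}\le u<\sigma_i$ for some $i\le N$. Let $\Delta=\sup_{u\le v<\sigma_i}(X_v-X_u)$. At most $\Delta$ new blocks end before $\sigma_i$, and at most two end in each later interval $[\sigma_j,\sigma_{j+1})$. So $N'\le\Delta+2N$.

Fix $i$ and $N$, and condition on the path outside block $i$. For the unconditioned process, a rise of more than $A$ after the fixed time $u-\sigma_{i-1}$ has probability $F(A)$. There are three cases.

- If block $i$ is not needed, (4.4) bounds the probability of $\{\Delta>A\}$ by $CF(A)$.
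- If it is needed and $d_i\ge1$, the Cauchy–Schwarz inequality in the definition of $\Gamma_{d_i}$ gives the bound $C\sqrt{F(A)}$.
- If it is needed and $d_i<1$, then $M-x\le2$. This has vanishing probability, since $t_0>0$.

So $N'$ is tight.

Next, $(T-u)/b\Rightarrow(1+\xi s)Z$, so $T-u\to\infty$ in probability. For each $A$, the laws of $T_y$ under $P^{(y)}$ are tight over the levels with $\min(y,b(y))\le A$. Hence $R\to\infty$ and $b(R)\to\infty$ in probability.

Apply Lemma 1.1 to the laws of $N$ under $P^{(y)}$. With probability at least $1-\delta$, $R$ lies in a fixed set in which every sequence with $y\to\infty$ and $b(y)\to\infty$ is regular. Therefore the conditional law of $(T-u)/b(R)$, given $\mathcal F_u$, converges in probability to the law of $Z$.

Any limit point $B\in[0,\infty]$ of $b(R)/b$ thus satisfies $BZ\overset d=(1+\xi s)Z$, with $B$ independent of $Z$. Since $\log Z$ has finite variance, $B=1+\xi s$. So the limiting conditional law of $T/b$ is deterministic, which proves the lemma. ∎

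Consider a limit point along a regular sequence, and let $t_*$ be the first positive term among $t_1,\dots,t_N$. Fix $0<y<\omega$. A translation inside the simplex gives
$$P(t_0>y,\ t_+>s)=P(t_*>y,\ t_+>y+s).$$
Apply Lemma 4.3 at time $yb$ to the event that no $\sigma_i$ lies in $(\delta b,yb]$, and let $\delta\to0$. We find
$$P(t_0>y,\ t_+>s)=\Theta(y)\bar G(y+s),\qquad\Theta(y)=P(t_0>y)/\bar G(y).$$
By Lemma 4.2, $\Theta$ is continuous and positive on $[0,\omega)$, and $\Theta(0)=1$. Conditioning on $\{M>x+yb\}$ and taking medians gives
$$\frac{F(x+yb)}{F(x)}\to\Theta(y)\bar G(y),\qquad\frac{b(x+yb)}{b}\to1+\xi y. \tag{4.8}$$
Comparison with (4.5) gives
$$-\bar G'(z)\,\Theta(y)=\sum_{j\ge1}(z-y)^{j-1}h_j(z)\quad\text{for a.e. }0<y<z<\omega. \tag{4.9}$$
In particular *$\Theta$ is convex*. For simple regular sequences, $\Theta\equiv1$ by (4.6).

**Step 5: Tameness is restored by moving to the right.**

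**Lemma 4.4.** *Let $x_n\to\infty$, $b(x_n)\to\infty$ and $y>0$. If $F(x+yb)\ge cF(x)$ along this sequence, then the sequence $x+yb$ is tame.*

**Proof.** It suffices to show that $P^{(x)}(N>k,\ M>x+yb)\to0$ as $n\to\infty$ and then $k\to\infty$.

Let $i^*$ be the first index with $H_1+\dots+H_{i^*}>x$. By the strong Markov property, $N-i^*$ and $M-X_{\sigma_{i^*}}$ are tight. Up to an arbitrarily small probability, we may thus assume that $N-i^*<j$, $X_{\sigma_{i^*}}>x+yb/2$ and $\Sigma\le Cb$, for suitable constants $j$ and $C$.

Given $i^*$ and the earlier blocks, block $i^*$ is a generic block conditioned on $H>z$, for some $z\ge0$. If $z<1$, an excess larger than $yb/2$ has vanishing probability. If $z\ge1$, such an excess requires $d>yb/2-1$, and then
$$\Gamma_d(\tau\le\delta b)\le\delta b/E\ell(d)\le C'\delta .$$
So we may also assume $\tau_{i^*}>\delta b$, for a small $\delta$.

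At most $C/\delta$ blocks last longer than $\delta b$. Given $N$, $\{M>x\}$ and $\{\Sigma\le Cb\}$, the blocks are exchangeable. When $N>k$, the probability that one of these long blocks is among the last $j$ is at most $jC/(\delta k)$. ∎

**Step 6: The index $\xi$ is nonnegative.** Suppose $\xi<0$, so that $\omega=1/|\xi|$. Put
$$x'=x+\frac\omega2b(x),\qquad v(x)=\frac{F(x')}{\bar G(\omega/2)F(x)} .$$
By (4.7), tame sequences are regular. Note that $\bar G(3\omega/4)=\bar G(\omega/2)^2$. Along a tame sequence with a limit in Lemma 4.2, (4.8) gives
$$\frac{b(x')}{b(x)}\to\frac12,\qquad v(x)\to\Theta(\omega/2),\qquad v(x')\to\frac{\Theta(3\omega/4)}{\Theta(\omega/2)}\ge\frac32-\frac1{2\Theta(\omega/2)} .$$
The inequality is the convexity of $\Theta$. Its right side is at least $5/6$ when $\Theta(\omega/2)\ge3/4$.

By Lemma 4.4, if $x_n\to\infty$ and $v(x_n)\ge3/4$, then $(x_n')$ is tame. Arguing by contradiction along sequences, we conclude that for all large $x$,
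$$v(x)\ge\tfrac34\ \text{ and }\ v(x')\ge\tfrac34\quad\Longrightarrow\quad v(x'')\ge\tfrac34\ \text{ and }\ b(x'')\le\tfrac23b(x').$$
The hypothesis holds at $x_n^\circ$ for large $n$, because $\Theta\equiv1$ there. Along the iterates of such a level, $b$ tends to $0$. But by (4.7), $b\ge1$ on $[x_n^\circ,\infty)$ for large $n$. This contradiction shows that $\xi\ge0$ and $\omega=\infty$.

**Step 7: Every regular sequence is simple.** Suppose that $P(|I|\ge2)>0$ for some limit point. Passing to a subsequence, either $x\le Cb$ or $b=o(x)$.

*a) The case $x\le Cb$.* If two blocks $i\ne j$ are needed, then $M-x\le H_i\le M-H_j\le x$. So $t_0\le C$ on $\{|I|\ge2\}$. By uniformity on the simplex, also $D\le C$ on this event. Hence $h_j(z)=0$ for $j\ge2$ and $z>C$.

Formula (4.9) with large $z$ shows that $\Theta$ is constant. The same formula with arbitrary $z$ then gives $h_j=0$ a.e. for all $j\ge2$, a contradiction.

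*b) The case $b=o(x)$.* There are $k$ and $\delta$ such that, with probability bounded below, $N=k$ and two blocks last longer than $\delta b$. The highest block has height at least $(x-1)/k$, and it differs from one of these two. By exchangeability,
$$\liminf P^{(x)}\big(N=k,\ H_1\ge(x-1)/k,\ \tau_2>\delta b\big)>0 .$$

Call a jump *large* if it exceeds $x/(2k)$. Since $\tau_1/b$ is tight, there are $s\in\frac\delta2\mathbb N$ and $c>0$ such that, along a subsequence,
$$P^{(x)}(A_n,\ T>sb)\ge c,\qquad A_n=\{\text{a large jump occurs in }[0,sb]\}.$$
Lemma 4.3 gives, for every $t\ge s$,
$$\liminf P^{(x)}(A_n,\ T>tb)\ge c\,\bar G(t). \tag{4.10}$$

Let $\mathcal J$ be the number of large jumps in $[0,tb]$. Under $P$, given their number, their sizes and the rest of the process, their times are independent and uniform. Delaying one of them within $[0,tb]$ preserves the event $\{tb<T<\infty\}$. Given this event, each of them therefore falls in $[0,sb]$ with probability at most $s/t$. Thus
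$$P^{(x)}(A_n,\ \mathcal J\le4k,\ T>tb)\le\frac{4ks}{t}P^{(x)}(T>tb).$$

Let $X'$ be $X$ with its large jumps removed. If $\mathcal J>4k$ and $T>tb$, then $X'_{tb}<-x$. Given the large jumps, this last event is decreasing in the increments of $X'$, while $\{M>x\}$ is increasing in them. Harris' inequality, applied on time grids and then in the limit, gives
$$P^{(x)}(X'_{tb}<-x)\le P(X'_{tb}<-x)\le P(X_{tb}<-x)+tb\,\bar\nu(x/2k).$$
The right side tends to $0$, since $b=o(x)$ and $X_1$ is integrable. So (4.10) implies $c\le4ks/t$ for every $t\ge s$, which is absurd.

**Step 8: Every sequence is simple.** Now put $x'=x+b(x)$. Call $x$ *good* if $F(x')\ge\frac12\bar G(1)F(x)$ and, in the case $\xi>0$, also $b(x')\ge(1+\xi/2)b(x)$. By Step 7 and (4.8), the terms of a regular sequence are eventually good.

Suppose that $x_n$ is good, $x_n\to\infty$ and $b(x_n)\to\infty$. Then $(x_n')$ is tame by Lemma 4.4. It is regular, by goodness if $\xi>0$ and by (4.7) if $\xi=0$. Hence there is $x^*\ge1$ such that $x'$ is good whenever $x$ is good and $\min(x,b(x))\ge x^*$.

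Start from $y_0=x_n^\circ$ with $n$ large, and put $y_{k+1}=y_k'$. By induction, every $y_k$ is good and $b(y_k)\ge x^*$. So $y_k\to\infty$, $b(y_k)\to\infty$, and $(y_k)$ is regular. For $y_k\le x\le y_{k+1}$ we have $P^{(x)}\le CP^{(y_k)}$ and $T_x\ge T_{y_k}$. Therefore every sequence tending to infinity is regular, and hence simple.

**Step 9: Return to the Lévy measure.** By Step 8 and (4.8),
$$F(x)\sim P(\max H_i>x)\sim\frac p{1-p}P(H>x),\qquad\frac{F(x+yb(x))}{F(x)}\to\bar G_\xi(y). \tag{4.11}$$
Since $b\to\infty$, $H$ is long-tailed. Simplicity, restricted to $\{N=2\}$, gives
$$P(H_1+H_2>x,\ H_1\vee H_2\le x)=o(P(H>x))$$
for two independent heights. Thus $H$ is subexponential.

By (4.1) and (4.2), for each $\varepsilon>0$ there is $A$ such that, for large $x$,
$$(1-\varepsilon)\bar\nu_I(x+A)\le\frac p{1-p}P(H>x)\le(1+\varepsilon)\bar\nu_I(x-A). \tag{4.12}$$
So $F\sim\bar\nu_I$, $\bar\nu_I\in\mathcal S(0)$, and (1.1) holds.

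Conversely, assume $\bar\nu_I\in\mathcal S(0)$ and (1.1). Long-tailedness forces $b(x)\to\infty$. By (4.12), $H$ is subexponential. A geometric sum of i.i.d. subexponential variables has tail equivalent to $EN\cdot P(H>x)$ [10, Chapter 3]. Hence (4.11) holds, every sequence is simple, and $(M-x)/b(x)$ has the limiting tail $\bar G_\xi$. Lemma 4.2 and (4.6) give the joint limit of $(\Sigma,M-x)/b(x)$. By Step 1, it is also the limit of $(T_x,K_x)/b(x)$. ∎
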